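# Outer actions of finite-dimensional Hopf algebras on prime rings: the Kharchenko correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Galois correspondence for an outer action of an arbitrary finite-dimensional Hopf algebra on an arbitrary prime algebra, together with Kharchenko's theorem on linear identities. These results were known for pointed Hopf algebras. No chain conditions on the algebra and no restrictions on the base field are needed.

## Introduction

The theorem of Abe and Kanno [1] matches closed subgroups of an algebraic group with invariant subfields of its function field. In Skryabin's Hopf algebraic version [14] the subgroups are replaced by the left ideals of a Hopf algebra $H$ which are also coideals. If these objects are the right substitute for subgroups, they should also classify intermediate rings when $H$ acts on a ring unrelated to $H$. We show that this is so for every finite-dimensional $H$, in the generality of Kharchenko's Galois theory of prime rings.

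Let $H$ be a finite-dimensional Hopf algebra over a field $k$, and let $A$ be a prime left $H$-module algebra. Denote by $Q$ the left Martindale quotient ring of $A$ and by $K$ its center, the *extended centroid*. The space $Q\otimes H$ is an $A$-bimodule by the rule used in smash products. The action is *outer* if the elements of $Q\otimes H$ commuting with $A$ are precisely those of $K\otimes1$. For a group algebra this means that the group is X-outer.

A subalgebra $U\subset A$ is *rationally complete* if it contains each $x\in A$ such that $Ix\subset U$ for some nonzero ideal $I$ of $U$.

**Theorem 0.1.** *Let a finite-dimensional Hopf algebra $H$ act outerly on a prime algebra $A$. Then the action extends to $Q$, the field $K$ is stable under $H$, and the assignment*
$$\mathfrak a\mapsto A^{\mathfrak a}=\{x\in A\mid \mathfrak a\cdot x=0\}$$
*is a bijection from the coideal left ideals of $K\#H$ onto the rationally complete subalgebras of $A$ containing $A^H$.*

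*If $K=k$, then taking invariants is a bijection from the right coideal subalgebras of $H$ onto the same set of subalgebras of $A$.*

Here $K\#H$ is a coalgebra over $K$ by extension of scalars. Our second result is the analog of Dedekind's lemma.

**Theorem 0.2.** *Under the same hypothesis let $g_1,\dots,g_d$ be a basis of $H$. Suppose that $a_{ij},b_{ij}\in Q$ and*
$$\sum_{i,j}a_{ij}\,(g_i\cdot x)\,b_{ij}=0$$
*for all $x$ in a nonzero ideal of $A$. Then $\sum_ja_{ij}\otimes b_{ij}=0$ in $Q\otimes_KQ$ for each $i$.*

For automorphisms and derivations both theorems are due to Kharchenko [8]; see also Montgomery and Passman [12]. Outer actions of pointed Hopf algebras were studied by Milinski [10], Yanai [17] and Westreich [16]. Masuoka and Yanai [9] obtained the correspondence for all finite-dimensional pointed Hopf algebras, stating it in terms of comodule subalgebras of $K\#H$. For free algebras the correspondence was found by Kharchenko [7] for groups and by Ferreira, Murakami and Paques [5] for pointed Hopf algebras. Beyond the pointed case the closest result I know is the theorem of Izumi, Longo and Popa [6] on Kac algebras acting on von Neumann factors, whose proof is analytic.

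When $H$ is pointed, the bimodule $A\#H$ is filtered by copies of $A$ twisted by automorphisms, and a relation can be shortened one term at a time. A simple comodule of dimension greater than 1 gives no such filtration. In [14] the corresponding difficulty is met by applying the Perron-Frobenius theorem to Grothendieck groups, which requires artinian rings. Our bimodules are not known in advance to have finite length. We use instead a dimension count, given in Proposition 3.1. The passage from bimodules to the correspondence then follows the general plan of [8], [12], [17].

Finite dimension of $H$ is essential for this count. The paper says nothing about the flatness question for infinite-dimensional Hopf algebras raised in [14].

## 1. Description of the correspondence

Algebras are unital, and $\otimes$ means $\otimes_k$. We put $d=\dim H$ and $B=A^H$, write $S$ for the antipode, which is bijective, and fix a nonzero left integral $t\in H$. Actions are denoted by a dot and products by juxtaposition. General facts on Hopf algebras and Martindale quotient rings can be found in [11].

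Let $\mathcal F$ be the set of nonzero ideals of $A$. It is closed under products and finite intersections. The ring $Q\supset A$ has the following properties:

(Q1) for each $q\in Q$ there is $I\in\mathcal F$ with $Iq\subset A$,

(Q2) if $Iq=0$ for some $I\in\mathcal F$, then $q=0$,

(Q3) each left $A$-linear map $I\to A$ with $I\in\mathcal F$ is the right multiplication by an element of $Q$.

Its center $K$ is a field and coincides with the centralizer of $A$ in $Q$. The bimodule structure on $Q\otimes H$ is
$$a(q\otimes h)b=\sum aq(h_{(1)}\cdot b)\otimes h_{(2)} .$$
The subbimodule $A\#H$ is a free right $A$-module, since the multiplication map $H\otimes A\to A\#H$ has the inverse
$$a\otimes h\mapsto\sum h_{(2)}\otimes S^{-1}(h_{(1)})\cdot a.\tag{1.1}$$

**Remark.** It is customary to assume that each $I\in\mathcal F$ contains a nonzero $H$-stable ideal and to define outerness with the symmetric Martindale ring. Actions outer in that sense are outer in ours. Indeed, if $\xi\in Q\otimes H$ commutes with $A$, then so does the right $H$-subcomodule $\Xi$ generated by $\xi$. The Hopf module $\Xi H$ equals $Z\otimes H$ for a subspace $Z\subset Q$. Choosing an $H$-stable $I\in\mathcal F$ with $I\Xi\subset A\#H$, we get $ZI\subset\Xi HI=I\Xi H\subset A\#H$. So $Z$ lies in the symmetric ring. We do not assume the existence of stable ideals. It is proved in Proposition 4.3.

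We will see in sections 4 and 6 that $E=K\#H$ is an algebra acting on $Q$. For $U\subset A$ put
$$U^\perp=\{e\in E\mid e\cdot U=0\}.$$
Call a $B$-subbimodule $U\subset A$ *closed* if it contains each $x\in A$ such that $Jx\subset U$ for some nonzero ideal $J$ of $B$. Theorem 0.1 is refined as follows.

**Theorem 1.1.** *For an outer action the assignments $\mathfrak a\mapsto A^{\mathfrak a}$ and $U\mapsto U^\perp$ are mutually inverse bijections between the left ideals of $E$ and the closed $B$-subbimodules of $A$. The left ideals which are coideals correspond to subalgebras. A subalgebra containing $B$ is closed if and only if it is rationally complete.*

The last assertion of Theorem 0.1 follows from this. For finite-dimensional $H$ the assignment $P\mapsto HP^+$ is a bijection from right coideal subalgebras to coideal left ideals [14, Th. 0.1, Cor. 13.2], and $A^{HP^+}$ is the subalgebra $A^P$ of $P$-invariants.

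In sections 2–8 the action is assumed to be outer.

## 2. Twisting of bimodules

We use a variant of the twisting functors of [15] and [14]. For an $A$-bimodule $N$ and a left $H$-comodule $X$ make $N\otimes X$ into a bimodule by the rule
$$a(n\otimes x)b=\sum an(x_{(-1)}\cdot b)\otimes x_{(0)} .$$
Only the right action is twisted. We have $(N\otimes X)\otimes Y=N\otimes(X\otimes Y)$ and
$$nb\otimes x=\sum\,(n\otimes x_{(0)})\,\bigl(S^{-1}(x_{(-1)})\cdot b\bigr).\tag{2.1}$$

By a *$K$-comodule* we mean a finite-dimensional vector space $W$ over $K$ with a $K$-linear left $H$-comodule structure $W\to H\otimes W$. The same rule makes $Q\otimes_KW$ into a bimodule, and (2.1) holds in it. If $\dim X<\infty$, then $(Q\otimes_KW)\otimes X=Q\otimes_K(W\otimes X)$.

**Lemma 2.1.** *Let $W$ be a $K$-comodule.*

(i) *If $x_1,\dots,x_n$ is a basis of a comodule $X$ and $z=\sum w_i\otimes x_i\in W\otimes X$ is coinvariant, then $w_1,\dots,w_n$ span a subcomodule of $W$.*

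(ii) *The comodule $W\otimes H$ has a $K$-subspace of dimension $\dim_KW$ consisting of coinvariant elements.*

*Proof.* Apply the map $h\otimes w\otimes x\mapsto\sum hS(x_{(-1)})\otimes w\otimes x_{(0)}$ to the equality expressing coinvariance of $z$. The result is
$$\sum w_{i(-1)}\otimes w_{i(0)}\otimes x_i=\sum S(x_{i(-1)})\otimes w_i\otimes x_{i(0)},$$
which gives (i). For (ii) take the image of the injective $K$-linear map $w\mapsto\sum w_{(0)}\otimes S^{-1}(w_{(-1)})$. □

**Lemma 2.2.** *Let $W$ be a $K$-comodule and $I\in\mathcal F$. Each bimodule homomorphism $\varphi:I\to Q\otimes_KW$ has the form $a\mapsto a\otimes z$ for a coinvariant element $z\in W$.*

*Proof.* Suppose first that $W=K\otimes H$, so that $\varphi$ has values in $Q\otimes H$. Pick $0\ne a\in I$ and $J\in\mathcal F$ with $J\varphi(a)\subset A\#H$. Then $\varphi$ maps the nonzero ideal $I'=JaA$ into $A\#H$. By (Q3) there is $\xi\in Q\otimes H$ such that $\varphi(x)=x\xi$ for $x\in I'$. For $y\in I$ and $b\in A$ the elements $\varphi(y)-y\xi$ and $b\xi-\xi b$ are annihilated by $I'$ on the left, so they vanish. Outerness yields $\xi\in K\otimes1$.

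In general the coaction embeds $Q\otimes_KW$ in $(Q\otimes H)\otimes_KW$, a direct sum of copies of $Q\otimes H$. By the first case the composite of $\varphi$ with this embedding is $a\mapsto a\otimes1\otimes z$ for some $z\in W$. Applying the counit, we get $\varphi(a)=a\otimes z$, and then $z$ is coinvariant. □

**Lemma 2.3.** *Each nonzero subbimodule of $Q^r$ contains an isomorphic copy of some $I\in\mathcal F$.*

*Proof.* By induction on $r$ it has a nonzero subbimodule on which one of the coordinate projections is injective. The image in $Q$ has nonzero intersection with $A$ by (Q1) and (Q2). □

## 3. A structure theorem for subbimodules

Call a bimodule $N$ *thin* if there are no nonzero bimodule homomorphisms $I\to N\otimes X$ with $I\in\mathcal F$ and $X$ a finite-dimensional comodule. This property depends only on the isomorphism class of $N$, and it passes to $N\otimes X$ for each such $X$.

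**Proposition 3.1.** *If $W$ is a $K$-comodule, then $Q\otimes_KW$ has no nonzero thin subbimodules.*

*Proof.* Define $K$-comodules by
$$W_0=W,\qquad W_{n+1}=(W_n\otimes H)/Z_n,$$
where $Z_n$ is the space of coinvariant elements given by Lemma 2.1(ii). Then
$$\dim_KW_n=(d-1)^n\dim_KW.$$
The canonical surjection $\pi_n:W\otimes H^{\otimes n}\to W_n$ is a $K$-linear comodule map, so $\mathrm{id}\otimes\pi_n$ is a bimodule homomorphism.

Let $N\subset Q\otimes_KW$ be thin. We claim that $\mathrm{id}\otimes\pi_n$ is injective on $N\otimes H^{\otimes n}$. Suppose this holds for some $n$, and let $N_n\subset Q\otimes_KW_n$ be the image. It is thin. Since $Q\otimes_KZ_n$ is a direct sum of copies of $Q$, Lemma 2.3 shows that
$$(N_n\otimes H)\cap(Q\otimes_KZ_n)=0.$$
This proves the claim for $n+1$.

By (Q1) and (Q2) the map $\mathrm{id}\otimes\pi_n$ is injective also on the $K$-linear span of $N\otimes H^{\otimes n}$. Suppose that $0\ne\xi\in N$. There is a finite-dimensional $K$-subspace $F\subset Q$ with $\xi\in F\otimes_KW$. The space $K\xi\otimes H^{\otimes n}$ is mapped injectively into $F\otimes_KW_n$. Hence
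$$d^{\,n}\le(d-1)^n\,\dim_KF\,\dim_KW$$
for all $n$, which is impossible. □

For a left $A$-submodule $N$ of a free left $Q$-module put
$$\overline N=\{\xi\mid I\xi\subset N\text{ for some }I\in\mathcal F\}.$$
This is a left $Q$-submodule: if $I\xi\subset N$ and $Jq\subset A$, then $IJq\xi\subset N$.

**Theorem 3.2.** *Let $W$ be a $K$-comodule and $N$ any subbimodule of $Q\otimes_KW$. Then $\overline N=Q\otimes_KU$ for some $K$-subcomodule $U\subset W$.*

*Proof.* Let $U$ be the largest $K$-subcomodule such that $Q\otimes_KU\subset\overline N$, and let $N'$ be the image of $N$ in $Q\otimes_K(W/U)$. It suffices to show that $N'$ is thin. Then $N\subset Q\otimes_KU$ by Proposition 3.1, and $\overline N\subset Q\otimes_KU$ by (Q2).

By Lemma 2.2 a homomorphism $I\to N'\otimes X$ is given by a coinvariant element $z=\sum w_i\otimes x_i$ of $(W/U)\otimes X$, where the $x_i$ form a basis of $X$. We have $I\otimes w_i\subset N'$ for all $i$. By Lemma 2.1(i) the $K$-linear span of the $w_i$ is a subcomodule $U_1/U$, and $1\otimes(U_1/U)\subset\overline{N'}$.

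Choose a subcomodule $V\subset U_1$, finite-dimensional over $k$, which spans $U_1$ over $K$. There is $0\ne a\in A$ such that
$$a\otimes V\subset N+Q\otimes_KU\subset\overline N.$$
Hence $Ja\otimes V\subset N$ for some $J\in\mathcal F$. Formula (2.1) now gives $JaA\otimes V\subset N$. Thus $Q\otimes_KU_1\subset\overline N$, so that $U_1=U$ and $z=0$. □

## 4. Faithfulness and extension to the quotient ring

Each element of $Q\otimes H$ defines a map $A\to Q$ by the rule $(q\otimes h)\cdot x=q(h\cdot x)$. We also let $H$ act on $Q^n\otimes H$ by right multiplications on the second tensorand.

**Lemma 4.1.** *If a subbimodule $N\subset Q^n\otimes H$ satisfies $NH\subset N$, then $\overline N=QL\otimes H$ for some $K$-subspace $L\subset K^n$.*

*Proof.* Theorem 3.2 gives $\overline N=Q\otimes_KU$ with $U\subset K^n\otimes H$. Since $\overline NH\subset\overline N$, the left subcomodule $U$ is also a right $H$-submodule. By the fundamental theorem on Hopf modules $U=L\otimes H$. □

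**Proposition 4.2.** *If $\xi\in Q\otimes H$ and $\xi\cdot J=0$ for some $J\in\mathcal F$, then $\xi=0$.*

*Proof.* Lemma 4.1 applies to $N=\{\eta\in Q\otimes H\mid\eta\cdot A=0\}$. As $1\otimes1\notin\overline N$, we get $N=0$. Since $(\xi x)\cdot a=\xi\cdot(xa)$, we have $\xi J\subset N$, and so $\xi J=0$. Choose $I\in\mathcal F$ with $I\xi\subset A\#H$. The algebra $A$ is prime and $A\#H$ is a free right $A$-module, whence $I\xi=0$. □

**Proposition 4.3.** *Each $J\in\mathcal F$ contains a nonzero $H$-stable ideal.*

*Proof.* Let $N=(A\#H)J$. Write $\overline N=Q\otimes_KU$ and $W=(K\otimes H)/U$. Then $(1\otimes w)J=0$ in $Q\otimes_KW$ for all $w\in W$. So for each $K$-linear function $f$ on $W$ the element $\sum f(w_{(0)})\otimes w_{(-1)}$ of $K\otimes H$ acts as zero on $J$. It vanishes by Proposition 4.2, and applying the counit we get $f(w)=0$. Thus $W=0$.

It follows that $I\otimes H\subset N$ for some $I\in\mathcal F$. The map (1.1) sends $N$ to $H\otimes J$, whence $H\cdot I\subset J$. Therefore the $H$-stable ideal $\{a\in A\mid H\cdot a\subset J\}$ is nonzero. □

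An action of a Hopf algebra with bijective antipode extends to the Martindale quotient ring formed with respect to the stable ideals with zero annihilators ([2], [11, §6.4]). By Proposition 4.3 this ring is $Q$. So $Q$ is an $H$-module algebra, and $Q\otimes H$ is the algebra $Q\#H$.

**Corollary 4.4.** *Each nonzero ideal of $A\#H$ contains a nonzero ideal of $A$. Hence $A\#H$ is prime, and it is simple when $A$ is simple.*

*Proof.* For such an ideal $N$ Lemma 4.1 gives $1\otimes1\in\overline N$. □

**Remark.** Projective homogeneous spaces obstruct an extension of these results to infinite-dimensional Hopf algebras. Let $P$ be a Borel subgroup of $G=SL_2$. Any outer action of $k[P]$ pulls back to an action of $k[G]$ which is not faithful. Yet this action is outer, since all regular functions on $P\backslash G$ are constant.

## 5. Linear identities

*Proof of Theorem 0.2.* Let $J\in\mathcal F$, and let $b_1,\dots,b_n\in Q$ be linearly independent over $K$. We have to show that
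$$N=\Bigl\{(\xi_1,\dots,\xi_n)\in Q^n\otimes H\ \Bigm|\ \sum_j(\xi_j\cdot x)\,b_j=0\text{ for all }x\in J\Bigr\}$$
is zero. This is a subbimodule, and $\overline N=N$ by (Q2). So $N=Q\otimes_KU$ for a $K$-subcomodule $U\subset K^n\otimes H$.

Identify $K^n$ with the span of $b_1,\dots,b_n$, and let $u=\sum c_i\otimes g_i\in U$. Then $\sum(g_i\cdot x)c_i=0$ for $x\in J$. Since $U$ is a subcomodule, we have moreover
$$\sum g_{i(1)}\otimes(g_{i(2)}\cdot x)\,c_i=0.$$
Apply the invertible transformation $\theta:h\otimes q\mapsto\sum h_{(1)}\otimes S(h_{(2)})\cdot q$ of $H\otimes Q$. This gives
$$\sum g_{i(1)}\otimes x\,\bigl(S(g_{i(2)})\cdot c_i\bigr)=0\quad\text{for all }x\in J.$$
By (Q2) we get $\theta(\sum g_i\otimes c_i)=0$, whence $u=0$. □

**Corollary 5.1.** *Consider an identity of $A$ with coefficients in $Q$ which is written in terms of the expressions $g_i\cdot x_s$ and is multilinear in $x_1,\dots,x_m$. It remains valid when these expressions are replaced by independent variables $x_{is}$.*

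*Proof.* Fix the values of all variables except $x_1$ and apply Theorem 0.2. Then repeat this for $x_2,\dots,x_m$. □

## 6. Bimodules over the invariants

**Proposition 6.1.** *If $M$ is an $(A,B)$-subbimodule of $Q^n$, then $\overline M=QL$ for some $K$-subspace $L\subset K^n$. In particular, each nonzero $(A,B)$-subbimodule of $Q$ contains a nonzero ideal of $A$.*

*Proof.* Put $N=(M\otimes t)A\subset Q^n\otimes H$. Since $AH=HA$ in $A\#H$ and $tH=kt$, we have $NH\subset N$. By Lemma 4.1 $\overline N=QL\otimes H$. The inclusion $M\otimes t\subset N$ gives $M\subset QL$, and so $\overline M\subset QL$.

If $\ell\in L$, then $I\ell\otimes1\subset N$ for some $I\in\mathcal F$. Letting both sides act on $1\in A$, we obtain $I\ell\subset M(t\cdot A)\subset MB=M$. Hence $QL\subset\overline M$. □

**Corollary 6.2.** *The algebra $B$ is prime, and its centralizer in $Q$ is $K$. The field $K$ is $H$-stable, and*
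$$\sum(h_{(1)}\cdot\lambda)\otimes h_{(2)}=\sum(h_{(2)}\cdot\lambda)\otimes h_{(1)}\qquad\text{for }h\in H,\ \lambda\in K.\tag{6.1}$$

*Proof.* If $J$ is a nonzero ideal of $B$, then $AJ$ contains a nonzero ideal of $A$. So $J$ has zero right annihilator in $Q$, and $B$ is prime.

If $q\in Q$ commutes with $B$, apply Proposition 6.1 to $M=A(1,q)\subset Q^2$. All elements of $\overline M$ have the form $(x,xq)$, and some nonzero one lies in $K^2$. Hence $q\in K$.

The centralizer of $B$ is clearly $H$-stable. The two sides of (6.1) act on $x\in A$ with results $h\cdot(\lambda x)$ and $h\cdot(x\lambda)$, so they are equal by Proposition 4.2. □

## 7. Left ideals and closed subbimodules

We view $E=K\#H$ as a left vector space over $K$ and put $E^*=\operatorname{Hom}_K(E,K)$. Then $\operatorname{Hom}_K(E,Q)=Q\otimes_KE^*\cong Q^d$. Define a homomorphism of $B$-bimodules
$$\rho:A\to\operatorname{Hom}_K(E,Q),\qquad\rho(x)(e)=e\cdot x.$$
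For a $B$-subbimodule $U\subset A$ let $L(U)=\{\ell\in E^*\mid\ell(U^\perp)=0\}$.

**Lemma 7.1.** *We have $\overline{A\rho(U)}=QL(U)$.*

*Proof.* By Proposition 6.1 the left side is $QL$ for some $L\subset E^*$. In view of (Q2) the sets $L$ and $\rho(U)$ vanish on the same elements of $E$. Hence $L=L(U)$. □

The identity $(h\cdot a)x=\sum h_{(1)}\cdot\bigl(a\,(S(h_{(2)})\cdot x)\bigr)$ shows that, for elements of $A$,
$$\sum a_j\rho(x_j)=0\quad\text{implies}\quad\sum(t\cdot a_j)\,x_j=0.\tag{7.1}$$

**Proposition 7.2.** *Let $U\subset A$ be a $B$-subbimodule and $U'=A^{U^\perp}$. There is $I\in\mathcal F$ such that $(t\cdot I)U'\subset U$. Moreover, $t\cdot I$ is a nonzero ideal of $B$.*

*Proof.* Choose $h_1,\dots,h_m\in H$ whose images form a $K$-basis of $E/U^\perp$, and let $\ell_1,\dots,\ell_m$ be the dual basis of $L(U)$. By Lemma 7.1 there is $I\in\mathcal F$ such that $I\ell_i\subset A\rho(U)$ for all $i$.

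If $x\in U'$, then $\rho(x)=\sum(h_i\cdot x)\ell_i$. So for $a\in I$ we can write $a\rho(x)=\sum a_j\rho(u_j)$ with $a_j\in A$ and $u_j\in U$. By (7.1)
$$(t\cdot a)x=\sum(t\cdot a_j)u_j\in BU=U.$$
The map $a\mapsto t\cdot a$ is a homomorphism of $B$-bimodules $A\to B$, and $t\cdot I\ne0$ by Proposition 4.2. □

To construct elements of $A^{\mathfrak a}$ we use the left action of $H$ on $\operatorname{Hom}_K(E,Q)$ given by
$$(h\triangleright\varphi)(e)=\sum h_{(2)}\cdot\varphi\bigl(S^{-1}(h_{(1)})e\bigr).$$
The function $h\triangleright\varphi$ is $K$-linear because
$$(h\triangleright\varphi)(\lambda e)=\sum h_{(3)}\cdot\Bigl(\bigl(S^{-1}(h_{(2)})\cdot\lambda\bigr)\,\varphi\bigl(S^{-1}(h_{(1)})e\bigr)\Bigr)=\lambda\,(h\triangleright\varphi)(e).$$
The antipode axioms give
$$h\cdot\varphi(e)=\sum(h_{(2)}\triangleright\varphi)(h_{(1)}e),\qquad
\varphi(he)=\sum h_{(1)}\cdot\bigl(S(h_{(2)})\triangleright\varphi\bigr)(e).\tag{7.2}$$
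By the first formula each invariant $\varphi$ is $E$-linear. By the definition and the second formula a $K$-subspace of $E^*$ is $H$-stable if and only if its annihilator in $E$ is a left ideal.

**Proposition 7.3.** *For each left ideal $\mathfrak a$ of $E$ we have $(A^{\mathfrak a})^\perp=\mathfrak a$.*

*Proof.* Let $e\in(A^{\mathfrak a})^\perp$, and let $\ell\in E^*$ vanish on $\mathfrak a$. We must show that $\ell(e)=0$.

Choose $I\in\mathcal F$ with $I\ell(H)\subset A$. For $x\in I$ the function $\psi=t\triangleright(x\ell)$ is $E$-linear, vanishes on $\mathfrak a$, and satisfies $\psi(1)\in A$. Hence $\psi(1)\in A^{\mathfrak a}$ and $\psi(e)=e\cdot\psi(1)=0$. On the other hand,
$$\psi(e)=\xi\cdot x\qquad\text{where}\quad\xi=\sum t_{(2)}\,\ell\bigl(S^{-1}(t_{(1)})e\bigr)\in E.$$
By Proposition 4.2 $\xi=0$. Since the multiplication map $H\otimes K\to E$ is bijective, we get $\sum t_{(2)}\otimes\ell(S^{-1}(t_{(1)})e)=0$. The elements $\sum f(t_{(2)})t_{(1)}$ with $f\in H^*$ exhaust $H$ by the Larson-Sweedler theorem [11, Th. 2.1.3]. Therefore $\ell(He)=0$. □

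The first assertion of Theorem 1.1 follows. Each $A^{\mathfrak a}$ is closed, since the action of $E$ is $B$-linear and nonzero ideals of $B$ have zero right annihilator in $Q$. Each closed $U$ equals $A^{U^\perp}$ by Proposition 7.2. Proposition 7.3 handles the other composite.

## 8. Subalgebras and rational completeness

The comultiplication of $E$ satisfies $e\cdot(xy)=\sum(e_{(1)}\cdot x)(e_{(2)}\cdot y)$. So $\rho$ is an algebra homomorphism into the convolution algebra $Q\otimes_KE^*$.

**Lemma 8.1.** *If $U_1,U_2\subset A$ are $B$-subbimodules, then $L(U_1)L(U_2)\subset L(U_1U_2)$.*

*Proof.* Let $e\in(U_1U_2)^\perp$ and $y\in U_2$. The left $Q$-linear function $\varphi\mapsto\sum\varphi(e_{(1)})(e_{(2)}\cdot y)$ vanishes on $\rho(U_1)$. By Lemma 7.1 and (Q2) it vanishes on $L(U_1)$. Thus $\sum\ell(e_{(1)})e_{(2)}\in U_2^\perp$ for $\ell\in L(U_1)$, and $(\ell\ell')(e)=0$ for $\ell'\in L(U_2)$. □

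If $U$ is a subalgebra containing $B$, then $L(U)$ contains the counit and is a subalgebra of $E^*$ by this lemma. Hence $U^\perp$ is a coideal. Conversely, $A^{\mathfrak a}$ is clearly a subalgebra containing $B$ when $\mathfrak a$ is a coideal. This is the second assertion of Theorem 1.1.

**Proposition 8.2.** *If $U$ is a subalgebra of $A$ containing $B$, then each nonzero ideal $I$ of $U$ contains a nonzero ideal of $B$.*

*Proof.* For $\ell,\ell'\in E^*$ and $g,h\in H$ we have
$$\bigl(h\triangleright(\ell\ell')\bigr)(g)=\sum(h_{(2)}\triangleright\ell)(g_{(1)})\ \Bigl(h_{(3)}\cdot\ell'\bigl(S^{-1}(h_{(1)})g_{(2)}\bigr)\Bigr).$$
By (6.1) we may interchange $h_{(2)}$ and $h_{(3)}$. So
$$h\triangleright(\ell\ell')=\sum(h_{(2)}\triangleright\ell)(h_{(1)}\triangleright\ell'),$$
and $L(U)$ is an $H^{\rm cop}$-module algebra. It is artinian, being finite-dimensional over $K$.

Let $L_1,L_2$ be nonzero stable ideals of $L(U)$. By (7.2) and Proposition 7.3 we have $L_i=L(U_i)$ for nonzero $B$-subbimodules $U_i\subset A$. Since $AU_1$ contains a nonzero ideal of $A$, the product $U_1U_2$ is nonzero. The map $\rho$ is injective and $\rho(U_1U_2)\subset QL_1L_2$, whence $L_1L_2\ne0$. Thus $L(U)$ is $H^{\rm cop}$-prime.

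An artinian module algebra with this property has no nonzero proper stable ideals ([15, Lemma 4.2]; see [14, section 2]). By Lemma 8.1 $L(I)$ is a nonzero stable ideal of $L(U)$, so $L(I)=L(U)$. Hence $1\in A^{I^\perp}$, and Proposition 7.2 applied to $I$ gives the conclusion. □

*End of the proof of Theorem 1.1.* Let $U$ be a subalgebra containing $B$. If $U$ is closed, then it is rationally complete by Proposition 8.2. Conversely, $U'=A^{U^\perp}$ is a subalgebra containing $U$. The set $\{u\in U\mid uU'\subset U\}$ is therefore an ideal of $U$, and it is nonzero by Proposition 7.2. If $U$ is rationally complete, then $U=U'$, and so $U$ is closed. □

**Corollary 8.3.** *Suppose that $A$ is a skew field, or that $A$ is simple and $H$ is semisimple. Then all subalgebras between $A^H$ and $A$ occur in the correspondence of Theorem 0.1.*

*Proof.* Here $\mathcal F=\{A\}$ and $t\cdot A=B$. In the first case this equality holds because $B$ is a skew field, and in the second because $\varepsilon(t)\ne0$. So $U'=U$ in Proposition 7.2. □

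**Corollary 8.4.** *Suppose that $K=k$ is algebraically closed of characteristic $0$ and $H$ is semisimple. Then only finitely many rationally complete subalgebras of $A$ contain $A^H$.*

*Proof.* Such a Hopf algebra has finitely many right coideal subalgebras by a theorem of Etingof and Walton [4, Th. 3.6]. □

## 9. Free algebras

Let $V$ be an $H$-module with $\dim V\ge2$ such that $H$ acts faithfully on the free algebra $A=T(V)$. Every $H$ has such a module, for example $H\oplus H$. The next result shows in particular that every finite-dimensional Hopf algebra admits an outer action.

**Proposition 9.1.** *The action of $H$ on $A=T(V)$ is outer, and $K=k$.*

*Proof.* For $0\ne a\in A$ consider the following condition on $\xi\in A\#H$:
$$\xi xa=ax\xi\quad\text{for all }x\in A.\tag{9.1}$$
We claim that all solutions lie in $ka$. Give $H$ degree 0. Suppose first that $a$ and $\xi\ne0$ are homogeneous, of degrees $p$ and $q$.

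If $q\ge p$, write $\xi=\sum_{i=1}^dc_i\otimes g_i$ and take $x\in V^{\otimes(q-p)}$. Comparing the first $q$ tensorands in (9.1), we see that $ax$ lies in the span of $c_1,\dots,c_d$.

If $q\le p$, take $x\in V^{\otimes(p-q)}$ and compare the first $p$ tensorands. Since $h\mapsto ha$ is an injective map $H\to A\#H$, we get $\xi x\in a\otimes H$. The map $x\mapsto\xi x$ is injective because $A\#H$ is a free right module over the domain $A$. In both cases
$$2^{|p-q|}\le d.\tag{9.2}$$

The solutions of degree $q$ form a right $H$-subcomodule $\Xi$ of $A\#H$. The Hopf module $\Xi H$ contains a nonzero element of $A$, so $\Xi$ has zero left annihilator and $\Xi^n\ne0$ for all $n$. Elements of $\Xi$ commute with $a$, and induction shows that elements of $\Xi^n$ satisfy (9.1) with $a^n$ in place of $a$. Applying (9.2) to them, we obtain $2^{n|p-q|}\le d$ for all $n$.

Hence $p=q$ and $\xi=ah$ for some $h\in H$. Now $hxa=xah$ for all $x\in A$, so $(hx-xh)a=0$ and $hx=xh$. Applying the counit gives $h\cdot x=\varepsilon(h)x$. By faithfulness $h\in k$.

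In general the leading components of $a$ and of a nonzero solution $\xi$ again satisfy (9.1). So $\deg\xi=\deg a$, and $\xi-\lambda a$ is a solution of smaller degree for some $\lambda\in k$. It must be zero, which proves the claim.

Finally, let $e\in Q\otimes H$ commute with $A$, and choose $0\ne a\in A$ with $ae\in A\#H$. Then $ae$ satisfies (9.1), so $a(e-\lambda)=0$ for some $\lambda\in k$. Hence $AaA(e-\lambda)=0$ and $e=\lambda$. □

**Theorem 9.2.** *The assignment $P\mapsto A^P$ is a bijection from the right coideal subalgebras of $H$ onto the free subalgebras of $A=T(V)$ containing $A^H$.*

*Proof.* By Proposition 9.1 and Theorem 0.1 it remains to show that the closed subalgebras containing $B$ are precisely the free ones. We argue as in the cases treated in [7] and [5].

The subalgebra $U=A^P$ is graded. Let $U_+$ be its part of positive degree. By the weak algorithm [3] the right ideal $U_+A$ is a free right $A$-module with a basis $Y$ consisting of homogeneous elements of $U_+$. Since $\Delta(P)\subset P\otimes H$, we have $h\cdot(yx)=y(h\cdot x)$ for $h\in P$, $y\in Y$, $x\in A$. So the coefficients of any element of $U_+$ with respect to $Y$ lie in $U$. Thus $U_+=\bigoplus_{y\in Y}yU$, and $U$ is free on $Y$.

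Conversely, let $U\supset B$ be free, and put $U'=A^{U^\perp}$. We have $B\ne k$ since $t\cdot(VA)\ne0$. By Corollary 6.2 the algebra $U$ is therefore not commutative. Apply Proposition 7.2 to $A$ and to the $H^{\rm cop}$-module algebra $A^{\rm op}$. As at the end of the proof of Theorem 1.1, this gives a nonzero ideal $I$ of $U$ with $IU'\subset U$ and $U'I\subset U$. Since $A$ is a domain, $U'$ embeds over $U$ in the symmetric Martindale quotient ring of $U$. By Kharchenko's theorem ([7]; see also [13]) a noncommutative free algebra coincides with its symmetric Martindale quotient ring. Hence $U'=U$. □

## References

1. E. Abe and T. Kanno, *Some remarks on algebraic groups*, Tohoku Math. J. **11** (1959) 376–384.
2. M. Cohen, *Smash products, inner actions and quotient rings*, Pacific J. Math. **125** (1986) 45–66.
3. P.M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge Univ. Press, 2006.
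4. P. Etingof and C. Walton, *Semisimple Hopf actions on commutative domains*, Adv. Math. **251** (2014) 47–61.
5. V.O. Ferreira, L.S.I. Murakami and A. Paques, *A Hopf-Galois correspondence for free algebras*, J. Algebra **276** (2004) 407–416.
6. M. Izumi, R. Longo and S. Popa, *A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras*, J. Funct. Anal. **155** (1998) 25–63.
7. V.K. Kharchenko, *Algebras of invariants of free algebras* (in Russian), Algebra i Logika **17** (1978) 478–487.
8. V.K. Kharchenko, *Automorphisms and Derivations of Associative Rings*, Kluwer, 1991.
9. A. Masuoka and T. Yanai, *Hopf module duality applied to X-outer Galois theory*, J. Algebra **265** (2003) 229–246.
10. A. Milinski, *Actions of pointed Hopf algebras on prime algebras*, Comm. Algebra **23** (1995) 313–333.
11. S. Montgomery, *Hopf Algebras and their Actions on Rings*, Amer. Math. Soc., 1993.
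12. S. Montgomery and D.S. Passman, *Outer Galois theory of prime rings*, Rocky Mountain J. Math. **14** (1984) 305–318.
13. D.S. Passman, *Computing the symmetric ring of quotients*, J. Algebra **105** (1987) 207–235.
14. S. Skryabin, *Hopf algebraic homogeneous spaces interpreted rationally: the Abe-Kanno theorem*, arXiv: 2607.01195.
15. S. Skryabin and F. Van Oystaeyen, *The Goldie theorem for $H$-semiprime algebras*, J. Algebra **305** (2006) 292–320.
16. S. Westreich, *A Galois-type correspondence theory for actions of finite-dimensional pointed Hopf algebras on prime algebras*, J. Algebra **219** (1999) 606–624.
17. T. Yanai, *Correspondence theory of Kharchenko and X-outer actions of pointed Hopf algebras*, Comm. Algebra **25** (1997) 1713–1740.
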